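# Rigorous study of the pairing gap and the equation of state in the BEC regime of a bilayer of fermionic dipoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fermionic dipoles on two parallel planes a distance $\lambda$ apart, at zero temperature, using the full continuum Hamiltonian with no mean-field or fixed-node approximation. When $\lambda$ is small compared with the dipolar length $r_0$ and with the interparticle distance, we prove that the pairing gap equals half the two-body binding energy, up to a term of order $\epsilon_F(1+k_Fr_0)$ and an exponentially small remainder. The bound is independent of the system size and holds for every $k_Fr_0$. At fixed density the error therefore stays bounded while the gap diverges as $\lambda^{-3}$. We also prove that the energy, with the binding energy subtracted, converges to that of composite dipolar bosons, and we determine the first correction. It is negative and of order $\lambda^2$, so the bosonic limit is reached from below. For unequal populations the limit is a dipolar Bose–Fermi mixture.

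## I. Introduction

Polar molecules and magnetic atoms give access to quantum gases with long-range forces, and confinement to planes protects these gases from collapse [1]. In a bilayer with dipoles normal to the planes, particles repel within a layer, while two particles in different layers form a bound state of energy $E_b<0$. For fermions, bringing the layers together drives a crossover from Bardeen–Cooper–Schrieffer (BCS) pairing to a Bose–Einstein condensate (BEC) of dimers.

This crossover has been treated by mean-field theory and its extensions [2–4], including self-consistent screening [5]. Matveeva and Giorgini [6] studied it by fixed-node diffusion Monte Carlo at $k_Fr_0=0.5$, with about a hundred particles or fewer. At small $\lambda$ they found a gap close to $|E_b|/2$ and an energy approaching that of bosons with doubled mass and dipole moment. Fixed-node energies are upper bounds. A gap is a difference of extensive energies, so the method bounds it in neither direction.

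The closest rigorous results concern other settings:

- Ref. [7] analyzes the binding of three and four dipoles in a bilayer.
- Ref. [8] derives a Bose gas of pairs at low density from the BCS and Bogoliubov–Hartree–Fock functionals.
- Goto [9] proves stability for zero-range forces and finds the leading low-density energy in three dimensions.
- Grover [10] proves a volume-independent spin gap in the attractive Hubbard model by a space-time Peierls argument, which has a bosonic precursor in Ref. [11]. He requires an attraction larger than a multiple of the bandwidth, a condition that fails in the continuum limit.

Here we treat the continuum bilayer at arbitrary in-plane coupling. For fixed density and $\lambda\to0$ we prove that the gap, uniformly in the volume, and the energy per particle in the thermodynamic limit satisfy

$$
\Delta_{gap}=\frac{|E_b|}{2}+O(1),\qquad 
\frac{E}{2N}=\frac{E_b}{2}+\frac{e_B}{2}-\frac92\,d^2J\lambda^2+o(\lambda^2).
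$$

Here $N$ is the number of particles per layer, $e_B$ is the energy per composite boson, and $J>0$ is a ground-state quantity of the Bose gas. The idea that a population imbalance forces a defect to persist through all of imaginary time is taken from Refs. [10,11]. The new ingredients are estimates that make it work with unbounded kinetic energy and dipolar forces.

Section II introduces the model and two estimates for adding and removing particles. Section III collects two-body and mean-field results. The energy is treated in Sec. IV, and the gap and chemical potential in Sec. V. The appendices prove the estimates of Sec. II.

## II. Model and method

Particles of mass $m$ and dipole moment $d$ move on a square torus of side $L$, with $N_t$ in the top layer and $N_b$ in the bottom layer. Unless stated otherwise we set $\hbar=m=\lambda=1$. The coupling is then $g=r_0/\lambda$, where $r_0=md^2/\hbar^2$, and

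$$
H=-\frac12\sum_p\nabla_p^2+g\sum_{\rm same\ layer}v(r_{pq})+g\sum_{\rm opposite\ layers}w(r_{pq}),
\tag{1}
$$

$$
v(r)=\frac1{r^3},\qquad w(r)=\frac{r^2-2}{(r^2+1)^{5/2}} .
$$

The sums run over pairs, and $r_{pq}$ is the in-plane distance. As in Ref. [6], the potentials are summed over periodic images, which includes a constant of order $g/L^3$ per particle. Wave functions are antisymmetric within each layer.

Let $E(N_t,N_b)$ be the ground-state energy. For a reference number $N\ge1$, put $n=N/L^2$, $k_F=\sqrt{4\pi n}$ and $\epsilon_F=\hbar^2k_F^2/2m$. The chemical potential and the gap are defined at fixed $L$ by

$$
\mu=\tfrac12\big[E(N+1,N+1)-E(N,N)\big],\qquad
\Delta_{gap}=E(N+1,N)-E(N,N)-\mu .
\tag{2}
$$

We assume

$$
r_0/\lambda\ge g_0,\qquad k_F\lambda\le c_0,
\tag{3}
$$

and use the scales

$$
\kappa=c_2\sqrt{r_0/\lambda},\qquad 
\gamma=\frac{\hbar^2}{m\lambda^2}\,e^{-\kappa/2},\qquad 
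\nu=C\epsilon_F(1+k_Fr_0)+\gamma .
\tag{4}
$$

The letters $c,C$ denote absolute positive constants. We first fix a large number $D\ge20$, then small constants $c_1,c_2,c_3$, and finally a large $g_0$ and a small $c_0$. In particular we may assume $\nu\le c_1g/4$. Since $L$ is large, all images except the nearest are repulsive.

We repeatedly use the localization identity [12], valid for real bounded Lipschitz $f$:

$$
{\rm Re}\,\langle f^2\psi,H\psi\rangle=\langle f\psi,Hf\psi\rangle-\tfrac12\langle\psi,|\nabla f|^2\psi\rangle .
\tag{5}
$$

We write ${\rm cl}(y)=\min\{1,\max\{0,y\}\}$.

**Lemma 1 (insertion).** *If the box holds at most $4N$ particles, adding one particle raises the ground-state energy by at most $\nu$. Adding one particle to each layer changes it by at most $E_b+\nu$.*

To remove particles we must recognize those that are not in a tight, isolated dimer. In a configuration $Z=(z_p)$, let $\delta_p$ and $b_p$ be the distances from $p$ to its nearest and second-nearest neighbors in either layer. Let $a_p$ be the distance to its nearest neighbor in the opposite layer. Missing neighbors count as infinitely distant. Define

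$$
\beta_p=\min\{5,\max(a_p,\,D-b_p)\}.
\tag{6}
$$

This function is Lipschitz, with $|\nabla\beta_p|^2\le2$ almost everywhere. Call $p$ *lone* if it is a top particle with $\delta_p>D$. For a set $S$ of particles, $N_b(S)$ is the number of bottom particles and $N_*(S)$ is the number of particles that are not lone.

**Lemma 2 (removal).** *Let $\theta_p(Z)\in[0,\pi/2]$ be Lipschitz, covariant under relabeling within each layer, and zero when $\beta_p\le1$. There is a finite family of Lipschitz functions $f_o$ with $\sum_of_o^2=1$, each attached to a set $S_o$ of particles, with the following properties.*

*(i) $f_o$ is symmetric in the particles of each layer outside $S_o$, and $\sum_{o:\,p\in S_o}f_o^2\ge\sin^2\theta_p$.*

*(ii) Where $f_o\ne0$, the particles outside $S_o$ are farther than 2 from $S_o$, and every lone $p\in S_o$ has $\theta_p>0$.*

*(iii) If $H_o$ is the Hamiltonian of the particles outside $S_o$, then*

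$$
H\ge\sum_of_o\big[H_o+E_bN_b(S_o)+c_1gN_*(S_o)\big]f_o-\frac12\sum_p|\nabla\theta_p|^2 .
\tag{7}
$$

Both lemmas are proved in Appendix B. The angles will be built from

$$
\Theta(\beta)=\frac\pi2\,\frac{e^{\kappa\,{\rm cl}(\beta-1)}-1}{e^\kappa-1},
\qquad 
\Theta'^2\le C\kappa^2(\Theta^2+e^{-2\kappa})\,\mathbf 1_{1<\beta<2}.
\tag{8}
$$

Because $\kappa^2=c_2^2g$ and $\theta\le\frac\pi2\sin\theta$, the gain in (7) absorbs the localization error up to an exponentially small term.

## III. Two-body and mean-field results

The relative motion of a pair is governed by $h=-\nabla^2+gw$, whose lowest eigenvalue on the plane is $E_b$. As a function of $r^2$, $w+2$ vanishes at the origin, has slope at most 6, and is concave on $[0,4]$. Since $w(2)>0$,

$$
0\le w+2\le6r^2,\qquad w+2\ge r^2/2\quad(r\le2).
\tag{9}
$$

Comparison with a harmonic oscillator gives

$$
-2g\le E_b\le-2g+5\sqrt g .
\tag{10}
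$$

For $r\ge1/2$ one has $gw-E_b\ge g/2$. By Agmon's estimate [13], the bound state has weight at most $Ce^{-c\sqrt g}$ in $r\ge3/4$. Cutting it off and using (5) gives a normalized function $\tilde\phi$, supported in $r\le1$, with

$$
\langle\tilde\phi,h\tilde\phi\rangle\le E_b+\gamma,\qquad 
g\langle\tilde\phi,r^2\tilde\phi\rangle\le C\sqrt g .
\tag{11}
$$

The second bound follows from the first, together with (9) and (10).

For comparison, the dilute mean-field theory used in Ref. [6] gives $\mu=E_b/2+\epsilon_F$ and, on the BEC side, $\Delta_{gap}=|E_b|/2+\epsilon_F$. Its energy per particle is $E_b/2+E_{IFG}$, with $E_{IFG}=\epsilon_F/2$.

## IV. Ground-state energy

Let $E_0(N,Q)$ be the ground-state energy of a single layer in the same box, containing $N$ bosons of mass $2m$ and moment $2d$ and $Q$ identical fermions of mass $m$ and moment $d$.

For the bosons alone at density $n$, let $e(t,a)$ be the energy per boson in the thermodynamic limit when the pair potential is

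$$
u_{t,a}(R)=\frac{d^2}{R^3}\Big[4-\frac{t}{\max(R,a)^2}\Big],\qquad |t|\le a^2 .
$$

This limit exists by the standard theory of stable tempered potentials [14]. It may equally be read along a subsequence of boxes. Put $e_B=e(0,a)$ and

$$
J=\lim_{a\downarrow0}\,\lim_{t\downarrow0}\frac{e_B-e(t,a)}{d^2\,t}.
\tag{12}
$$

The inner limit exists by concavity and the outer one by monotonicity. If $e(t,a)$ is differentiable at $t=0$, the Hellmann–Feynman theorem and Eq. (17) below identify $J$ with the thermodynamic limit of $N^{-1}\langle\sum_{i<j}R_{ij}^{-5}\rangle$ in the Bose ground state.

**Theorem 1.** *Fix $r_0$ and $k_F$, and let $\lambda\to0$.*

*(a) For all $N\ge1$ and $0\le Q\le N$,*

$$
E(N+Q,N)=NE_b+E_0(N,Q)+O(N\lambda^2).
\tag{13}
$$

*The implied constant depends only on $r_0$ and on an upper bound for $k_F$.*

*(b) In the thermodynamic limit, taken either as an upper or as a lower limit,*

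$$
\frac{E(N,N)}{2N}=\frac{E_b}2+\frac{e_B}2-\frac92\,d^2J\lambda^2+o(\lambda^2),
\qquad \frac12\Big(\frac{k_F}4\Big)^5\le J<\infty .
\tag{14}
$$

*Proof.* **Step 1: restriction to separated dimers.** Let $G$ be the set of configurations in which each bottom particle has a top partner within distance 2, and in which the centers of these dimers and the remaining top particles ("atoms") are mutually at least $s=D-4$ apart. Let $E_G(N,Q)$ be the lowest energy of wave functions with $N$ dimers and $Q$ atoms that vanish outside $G$. We claim that

$$
E_G(N,Q)-\gamma N\le E(N+Q,N)\le E_G(N,Q).
\tag{15}
$$

The upper bound is variational. For the lower bound, apply Lemma 2 with $\theta_p=\Theta(\beta_p)$ for bottom particles and $\theta_p=\Theta(\min\{\beta_p,D-\delta_p\})$ for top particles. No lone particle is removed, so $N_*(S_o)=|S_o|$.

Each remaining particle has $\theta_p<\pi/2$. It therefore either has $\beta_p<2$, in which case its partner also remains by (ii), or is a top particle with $\delta_p>D-2$. The remaining configuration thus lies in $G$, and $H_o$ is bounded below by $E_G$ of the remaining sector.

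Deleting an atom cannot raise $E_G$, since its kinetic and interaction energies are nonnegative on $G$. Lemma 1 also holds for $E_G$ (Appendix B). Restoring the original particle numbers by these two operations gives

$$
H_o+E_bN_b(S_o)\ge E_G(N,Q)-\nu|S_o|
$$

on the localized functions. A gain of at least $\frac12c_1g\sum_p\sin^2\theta_p$ is left in (7). By (8) it absorbs the localization error up to $C\kappa^2e^{-2\kappa}N\le\gamma N$. This proves (15).

**Step 2: elimination of the internal motion.** On $G$ the division into dimers and atoms is unique. Exchanging two dimers is an even permutation, so the dimers are exactly bosons. Let $\mathbf R_i$ and $\mathbf r_i$ be their center-of-mass and relative coordinates. Two dimers at separation $\mathbf R$ interact through $g\Phi$, where

$$
\Phi=\sum_\pm\Big[v\big(|\mathbf R\pm\tfrac12(\mathbf r_i-\mathbf r_j)|\big)+w\big(|\mathbf R\pm\tfrac12(\mathbf r_i+\mathbf r_j)|\big)\Big].
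$$

The terms linear in $\mathbf r_i,\mathbf r_j$ cancel. With constants independent of $D$,

$$
|\Phi-2v(R)-2w(R)|\le C_1(r_i^2+r_j^2)R^{-5},\qquad 
2v+2w=4R^{-3}-9R^{-5}+O(R^{-7}).
$$

In the same way, the atom–dimer potential is $g[2R^{-3}+O(R^{-5})]$. The self-image energy of a dimer equals that of a point boson up to $O(g/L^5)$.

For a lower bound, fix the centers and put $t_i=C_1\sum_{j\ne i}R_{ij}^{-5}$, including images. The separation of the centers gives $t_i\le Cs^{-5}\le1/2$. On functions supported in $r_i\le2$, Eqs. (9) and (10) give

$$
h-gt_ir_i^2\ge-2g+(1-2t_i)(h+2g)\ge E_b-10\sqrt g\,t_i .
$$

For an upper bound, place every dimer in the state $\tilde\phi$ and use (11).

For the rest of the proof we use units $\hbar=m=r_0=1$, and constants may depend on an upper bound for $k_F$. The two bounds and (15) place $E(N+Q,N)-NE_b$ between the energies of two mixtures of point particles, up to $O(N\gamma+N\lambda^2/L^5)$. These mixtures have a hard core $s\lambda$ and potentials

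$$
\begin{aligned}
u^{dd}_\pm&=4R^{-3}-9\lambda^2R^{-5}\pm C(\lambda^{5/2}R^{-5}+\lambda^4R^{-7}),\\
u^{ad}_\pm&=2R^{-3}\pm C\lambda^2R^{-5},\qquad u^{aa}=R^{-3}.
\end{aligned}
\tag{16}
$$

Continue each potential to $R<s\lambda$ by its leading term. For large $D$ they all lie between $R^{-3}$ and $5R^{-3}$.

**Step 3: short distances.** Consider any mixture whose potentials obey these two bounds. The proof of Lemma 1 shows that adding a particle costs at most $C$, with or without the hard core.

Take a ground state without the hard core. Put $U_i=\sum_{j\ne i}R_{ij}^{-3}$ and $f=\max(\delta_i,\eta)^{-k}$, with $k\ge0$ and $\eta>0$. Apply (5), and bound the Hamiltonian of the other particles by its ground-state energy. This gives

$$
\langle f^2U_i\rangle\le\langle f^2(C+k^2\delta_i^{-2})\rangle .
$$

Since $U_i\ge\delta_i^{-3}$,

$$
\tfrac12\langle f^2U_i\rangle\le\sup_{\delta>0}\delta^{-2k}\big(C+k^2\delta^{-2}-\tfrac12\delta^{-3}\big)_+<\infty .
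$$

Letting $\eta\to0$ yields, uniformly in $N$ and in the potentials,

$$
M_k:=\frac1N\Big\langle\sum_{i<j}R_{ij}^{-k}\Big\rangle\le C_k\qquad(k\ge3).
\tag{17}
$$

The hard core changes the energy by only $O(N\lambda^3)$. To see this, localize the ground state with products containing a factor $\cos\theta_i$ or $\sin\theta_i$ for each particle, where $\theta_i=\frac\pi2{\rm cl}(2-\delta_i/s\lambda)$. Discard the particles carrying a sine, whose energy is nonnegative. The others respect the hard core, and the discarded ones can be reinserted. The total cost is at most $C\lambda^{-2}$ per particle with $\delta_i<2s\lambda$. The mean number of such particles is at most $2N(2s\lambda)^5M_5$.

**Step 4: expansion.** The potentials (16) differ from their leading terms by at most $C\lambda^2R^{-5}$. Use the ground state of each Hamiltonian as a trial state for the other. Together with (17), this proves (a).

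For (b), fix $a$ and take $3\lambda\le a$. For all $R>0$,

$$
|u_\pm^{dd}-u_{9\lambda^2,a}|\le C\lambda^{5/2}(R^{-5}+R^{-6})+9\lambda^2aR^{-6}.
$$

The same comparison gives, in the thermodynamic limit,

$$
E(N,N)/N-E_b=e(9\lambda^2,a)+O(\lambda^{5/2}+a\lambda^2).
$$

Subtract $e_B$, divide by $\lambda^2$, and let first $\lambda\to0$ and then $a\to0$. This gives the expansion in (14).

The variational principle and (17) also give $\limsup_N M_5\le J\le C_5$, with $M_5$ evaluated in the unperturbed Bose gas. The disks of radius $\delta_i/2$ about the bosons are disjoint, so $N^{-1}\sum_i\delta_i^2\le16/k_F^2$. Jensen's inequality then gives

$$
\sum_{i<j}R_{ij}^{-5}\ge\frac12\sum_i\delta_i^{-5}\ge\frac N2\Big(\frac{k_F}4\Big)^5 .\qquad\blacksquare
$$

At every density, therefore, $E/2N-E_b/2$ lies strictly below the bosonic value for small $\lambda$. On the other hand, Eq. (A1) holds at any coupling and gives $E/2N-E_b/2\ge E_{IFG}-d^2/\lambda^3$. At $k_Fr_0=0.5$ the bosonic value reported in Ref. [6] is $e_B/2=0.8021(3)E_{IFG}$. Given that number, the exact curve is not monotonic in $\lambda$: it first falls below the composite-boson line and later rises above it.

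## V. Pairing gap and chemical potential

### Method

The errors in Theorem 1 are extensive, so that theorem does not control the gap of a large system. We introduce

$$
K=H+\gamma N_t-(E_b+\nu+\gamma)N_b-\Omega_0 ,
\tag{18}
$$

where $\Omega_0$ is a constant. Throughout this subsection we fix a sector $(N_t,N_b)$ and assume that $K\ge0$ there and in every sector obtained from it by removing particles. We show that $K$ can have a zero eigenvalue only if $N_t=N_b$.

Put $\omega=c_3\gamma$, $\ell=\omega^{-1/2}$ and $\tau=10/\omega$. Divide the torus into $\lceil L/\ell\rceil^2$ equal closed square cells. For a set $A$ of cells, let $\mathcal D(A)$ be the set of particles within distance $\ell$ of $A$ that have $\beta_p\ge2$. Put $e_p=\gamma/2$ if $p$ is lone and $e_p=c_1g/4$ otherwise.

**Lemma 3.** *For every set $A$ of cells,*

$$
K\ge\sum_{p\in\mathcal D(A)}e_p-\epsilon_0|A|,\qquad \epsilon_0=C\kappa^2e^{-2\kappa}\ell^2 .
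\tag{19}
$$

*If $A$ is the whole box, $\epsilon_0|A|$ may be replaced by $C\kappa^2e^{-2\kappa}(N_t+N_b)$.*

*Proof.* Apply Lemma 2 with

$$
\theta_p=\zeta(z_p)\Theta(\beta_p),\qquad \zeta(z)=\min\{1,e^{1-{\rm dist}(z,A)/\ell}\}.
$$

By hypothesis and (i), the particles outside $S_o$ contribute nonnegatively to $K$. The set $S_o$ contributes at least

$$
\gamma N_t(S_o)-(\nu+\gamma)N_b(S_o)+c_1gN_*(S_o)\ge2\sum_{p\in S_o}e_p ,
$$

because $N_b(S_o)\le N_*(S_o)$. Hence

$$
K\ge\sum_p\big(2e_p\sin^2\theta_p-\tfrac12|\nabla\theta_p|^2\big).
$$

By (8),

$$
\tfrac12|\nabla\theta_p|^2\le\theta_p^2/\ell^2+C\kappa^2\big(\theta_p^2+e^{-2\kappa}\zeta(z_p)^2\big)\mathbf 1_{1<\beta_p<2}.
$$

Lone particles have $\beta_p=5$. For small $c_2$ and $c_3$, the terms containing $\theta_p^2$ are therefore at most $e_p\sin^2\theta_p$.

A particle with $\beta_p<2$ has only one neighbor within distance $D-2$, so such particles have bounded density. The sum of $\zeta^2$ over them is at most $C\ell^2|A|$, and also at most $N_t+N_b$. Finally, $\theta_p=\pi/2$ on $\mathcal D(A)$. ∎

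Next we bound the amplitude for defects to visit prescribed cells during an imaginary time $\tau$. For a cell $\alpha$ define

$$
u_\alpha=\max_p\min\big\{\beta_p-2,\ 3-3\,{\rm dist}(z_p,\alpha)/\ell\big\},\qquad I_\alpha=\mathbf 1_{u_\alpha>2}.
$$

For $\Lambda>0$ put

$$
T_A=\sum_{A'\subset A}(-1)^{|A'|}\exp\Big[-\tau\Big(K+\Lambda\sum_{\alpha\in A'}I_\alpha\Big)\Big].
$$

In the Feynman–Kac formula, $T_A$ weights each path by $\prod_{\alpha\in A}(1-e^{-\Lambda\int I_\alpha dt})$.

**Lemma 4.** *On antisymmetric functions, $\|T_A\|\le y^{|A|}$ with $y=2e^{-9}$, for every $\Lambda$.*

*Proof.* Fix an antisymmetric $\psi$. For $\mathbf j\in\{0,1,2\}^A$, let $\varphi_{\mathbf j}(t)$ be the Feynman–Kac evolution of $\psi$ under $K$ with one extra factor for each cell. For $j_\alpha=0,1,2$ this factor is, respectively,

$$
1,\qquad e^{-\Lambda\int_0^tI_\alpha},\qquad 1-e^{-\Lambda\int_0^tI_\alpha}.
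$$

Thus $\varphi_2=\varphi_0-\varphi_1$ in each index separately, and $\varphi_{2\dots2}(\tau)=T_A\psi$. These functions obey

$$
\partial_t\varphi_{\mathbf j}=-K\varphi_{\mathbf j}-\Lambda\sum_{\alpha:\,j_\alpha=1}I_\alpha\varphi_{\mathbf j}+\Lambda\sum_{\alpha:\,j_\alpha=2}I_\alpha\varphi_{\mathbf j(\alpha)},
\tag{20}
$$

where $\mathbf j(\alpha)$ is $\mathbf j$ with its entry at $\alpha$ changed to 1.

Put $\xi_\alpha={\rm cl}(u_\alpha)$ and $\chi_\alpha={\rm cl}(2-u_\alpha)$, and introduce the weights

$$
F_{0,\alpha}=F_{1,\alpha}=e^{\omega t\xi_\alpha},\qquad 
F_{2,\alpha}=\chi_\alpha e^{\omega t\xi_\alpha+10(1-\xi_\alpha)},\qquad 
F_{\mathbf j}=\prod_\alpha F_{j_\alpha,\alpha}.
$$

Let $\mathcal N(t)=\sum_{\mathbf j}\|F_{\mathbf j}\varphi_{\mathbf j}\|^2$. The last term of (20) does not contribute to $\mathcal N'$, because $\chi_\alpha I_\alpha=0$. The middle term contributes nonpositively. By (5),

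$$
\tfrac12\mathcal N'\le\sum_{\mathbf j}\Big[\Big\langle F_{\mathbf j}\varphi_{\mathbf j},\Big(\omega\sum_\alpha\xi_\alpha-K\Big)F_{\mathbf j}\varphi_{\mathbf j}\Big\rangle+\tfrac12\|\varphi_{\mathbf j}\nabla F_{\mathbf j}\|^2\Big].
\tag{21}
$$

The gradient of a weight for the cell $\alpha$ involves only particles within $2\ell$ of that cell. Each particle is this close to a bounded number of cells, so cross terms between cells cost only a constant factor.

Where $\nabla\chi_\alpha\ne0$ we have $\xi_\alpha=1$. There, with the other indices fixed,

$$
e^{2\omega t}|\varphi_2|^2\le2|F_{0,\alpha}\varphi_0|^2+2|F_{1,\alpha}\varphi_1|^2 .
$$

Since $0\le\omega t\le10$, it follows that pointwise

$$
\sum_{\mathbf j}|\varphi_{\mathbf j}\nabla F_{\mathbf j}|^2\le C\Big(\sum_\alpha|\nabla u_\alpha|^2\mathbf 1_{0<u_\alpha<2}\Big)\sum_{\mathbf j}|F_{\mathbf j}\varphi_{\mathbf j}|^2 .
$$

If $u_\alpha>0$, any particle attaining the maximum in $u_\alpha$ belongs to $\mathcal D(\{\alpha\})$. Almost everywhere on $0<u_\alpha<2$, the gradient of $u_\alpha$ is that of the term of such a particle. Then $|\nabla u_\alpha|^2\le9\omega$ if the particle is lone, and $|\nabla u_\alpha|^2\le2$ otherwise.

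The positive terms in (21) thus amount to at most $C\omega$ for each lone particle of $\mathcal D(A)$, and $C$ for each other particle of $\mathcal D(A)$. Both are at most $e_p$ when $c_3$ is small and $g_0$ is large. The functions $F_{\mathbf j}\varphi_{\mathbf j}$ are antisymmetric, so Lemma 3 gives

$$
\mathcal N'\le2\epsilon_0|A|\,\mathcal N .
$$

We have $\epsilon_0\tau\le C\kappa^2e^{-\kappa}\le1$ and $\mathcal N(0)=2^{|A|}\|\psi\|^2$. Hence $\mathcal N(\tau)\le(2e^2)^{|A|}\|\psi\|^2$.

At $t=\tau$, each cell has either $F_{2,\alpha}=e^{10}$ or $F_{0,\alpha}=F_{1,\alpha}=e^{10}$. In both cases $|\varphi_2|^2\le2e^{-20}\sum_j|F_{j,\alpha}\varphi_j|^2$. Applying this to one index after another gives

$$
\|T_A\psi\|^2\le(2e^{-20})^{|A|}\mathcal N(\tau)\le(4e^{-18})^{|A|}\|\psi\|^2 .\qquad\blacksquare
$$

**Proposition 5.** *If $K\Psi=0$ for some antisymmetric $\Psi\ne0$, then $N_t=N_b$.*

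*Proof.* Take $\Psi$ real and normalized, and let $T=k\tau$ with $k$ an integer. On continuous paths define the finite signed measure

$$
\langle X\rangle=\int dZ\,\Psi(Z)\,\mathbb E_Z\Big[X\,e^{-\int_0^TV_K(Z_t)dt}\,\Psi(Z_T)\Big].
$$

Here $V_K$ is the potential part of $K$, and $\mathbb E_Z$ refers to Brownian motion started at $Z$. The total mass is $\langle\Psi,e^{-TK}\Psi\rangle=1$.

A *block* $B$ is the product of a cell $\alpha$ and one of the $k$ closed time intervals of length $\tau$. Call it *bad*, and put $\sigma_B=1$, if $\int I_\alpha\,dt>0$ over that interval. Otherwise put $\sigma_B=0$. Apply Lemma 4 in each time interval and let $\Lambda\to\infty$. For every set $\mathcal A$ of blocks this gives

$$
\Big|\Big\langle\prod_{B\in\mathcal A}\sigma_B\Big\rangle\Big|\le y^{|\mathcal A|}.
\tag{22}
$$

Blocks are adjacent if they touch, so each has at most 26 neighbors. Suppose $N_t\ne N_b$. We claim that every path has a connected cluster of bad blocks joining the first time interval to the last.

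Call two particles in opposite layers *paired* if their distance is less than 5 and every other particle is farther than 5 from both. This is an open condition. A particle with $\beta_p<5$ is paired. An unpaired particle in the cell $\alpha$ therefore forces $u_\alpha=3$, and by continuity every block containing it is bad.

Let $\mathcal C$ be the union of the bad clusters that contain a block of the first interval. Let $Q(t)$ be the number of unpaired top particles minus the number of unpaired bottom particles that lie in $\mathcal C$ at time $t$. For $t$ near a given $t_0$:

- Particles paired at $t_0$ keep their partners.
- A particle unpaired at both times stays in the same cluster.
- Two particles that are unpaired at $t_0$ and paired with each other at $t$ lie, at $t_0$, in equal or adjacent bad blocks. Their contributions to $Q(t_0)$ cancel.

So $Q(t)$ is locally constant, and $Q(T)=Q(0)=N_t-N_b\ne0$. Hence $\mathcal C$ reaches the last interval, as claimed.

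The measure is signed, so we finish by inclusion–exclusion. For each connected set $\Gamma$ of blocks joining the first interval to the last, let

$$
X_\Gamma=\prod_{B\in\Gamma}\sigma_B\prod_{B\in\partial\Gamma}(1-\sigma_B),
$$

where $\partial\Gamma$ is the set of outer neighbors of $\Gamma$. The claim says that $\prod_\Gamma(1-X_\Gamma)=0$ on every path.

A product $X_{\Gamma_1}\cdots X_{\Gamma_j}$ over distinct sets vanishes unless they are disjoint and nonadjacent. In that case, expanding the factors $1-\sigma_B$ and using (22) bounds the modulus of its mean by $\prod_iq^{|\Gamma_i|}$, where $q=y(1+y)^{26}$. Therefore

$$
1\le\exp\Big(\sum_\Gamma q^{|\Gamma|}\Big)-1 .
\tag{23}
$$

At most $26^{2j}$ connected sets of $j$ blocks contain a given block, and $26^2q<1/2$. Each $\Gamma$ has at least $k$ blocks, so the sum in (23) is at most $\lceil L/\ell\rceil^2\,2^{1-k}$. Letting $k\to\infty$ at fixed $L$ gives a contradiction. ∎

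### Results

**Theorem 2.** *Under condition (3), for every $N\ge1$ and $1\le Q\le N$,*

$$
-\gamma\le\frac{E(N+Q,N)-E(N,N)}{Q}\le\nu,\qquad 
-\gamma\le2\mu-E_b\le\nu .
\tag{24}
$$

*In particular $\Delta_{gap}\ge|\mu|-\gamma>0$, and*

$$
\Big|\Delta_{gap}-\frac{|E_b|}2\Big|\le C\epsilon_F(1+k_Fr_0)+\frac{2\hbar^2}{m\lambda^2}\,e^{-c\sqrt{r_0/\lambda}} .
\tag{25}
$$

*The constants are independent of $N$, $L$, $k_F$, $r_0$ and $\lambda$.*

*Proof.* The upper bounds in (24) follow from Lemma 1.

For the first lower bound, minimize

$$
\Omega(N_t,N_b)=E(N_t,N_b)+\gamma N_t-(E_b+\nu+\gamma)N_b
$$

over $0\le N_t\le N+Q$ and $0\le N_b\le N$, and call the minimum $\Omega_0$. Proposition 5 applies to a minimizing sector, which must therefore be balanced, say $(N',N')$. Lemma 1 gives $\Omega(N,N)\le\Omega(N',N')$, so $(N,N)$ is also a minimizer. The inequality $\Omega(N+Q,N)\ge\Omega(N,N)$ is the required bound.

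For the second lower bound, minimize instead over $N_t,N_b\le N+1$. The same reasoning shows that $(N+1,N+1)$ is a minimizer. Let $\Psi$ be a ground state in that sector. By Lemma 3 for the whole box, the mean number of bottom particles with $\beta_p\ge2$ is at most $Ce^{-2\kappa}N$.

For a bottom particle $p$ and a top particle $p'$, put $f_{pp'}={\rm cl}(3-\beta_p)$ if $p'$ is the top particle nearest to $p$, and $f_{pp'}=0$ otherwise. This function is Lipschitz, since the partner is unambiguous when $\beta_p\le3$. It is symmetric in the other particles of each layer. On its support the pair repels all other particles, and its own Hamiltonian is bounded below by $E_b$. Hence (5) gives

$$
\big[E(N,N)+E_b-E(N+1,N+1)\big]\sum_{p,p'}\langle f_{pp'}^2\rangle\le\frac12\sum_{p,p'}\langle|\nabla f_{pp'}|^2\rangle\le Ce^{-2\kappa}N .
$$

The sum on the left is at least $N/2$. Thus $2\mu-E_b\ge-Ce^{-2\kappa}\ge-\gamma$. The remaining statements follow from (2), (10) and (24). ∎

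Theorem 2 makes no assumption about the phase formed by the dimers, so it covers the liquid and the Wigner crystal alike. Since (24) holds for all $Q\le N$, it also controls the energy at finite polarization. The proof works unchanged for symmetric wave functions. It therefore gives the same gap at small $\lambda$ in the bosonic bilayer simulated in Ref. [15].

For a box with a fixed number of particles, Theorem 1(a) identifies the bounded term in (25):

$$
\Delta_{gap}-\frac{|E_b|}2=E_0(N,1)-\frac{E_0(N,0)+E_0(N+1,0)}2+O(N\lambda^2).
\tag{26}
$$

The limit on the right is the energy of one atom immersed in the dipolar Bose gas, minus half the chemical potential of that gas. It replaces the mean-field value $\epsilon_F$. None of the three ground states involved has a sign problem.

## Conclusions

We have proved that the continuum bilayer of fermionic dipoles has a pairing gap at small interlayer distance, uniformly in the volume and at any in-plane coupling. At fixed density, the gap and the chemical potential differ from their two-body values by bounded amounts. The composite-boson limit observed in Ref. [6] is exact, and it is approached from below according to (14).

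The results have limits. The threshold $g_0$ supplied by the proof is far above the couplings simulated in Ref. [6], so the theorems do not replace those data in the middle of the crossover. The constant term of the gap is bounded uniformly in the volume, but it is identified only at fixed particle number. The BCS regime and off-diagonal long-range order are not treated.

## Appendix A. Bound on the potential energy

Let $S$ be any set of particles on a torus with $L>4$. Choose a maximal family of disjoint top–bottom pairs in $S$ of length at most $2/5$, and call their members *matched*. Let $N_u$ be the number of unmatched bottom particles, and put $w_-=\max(-w,0)$. We show that

$$
\sum_{\rm opposite\ layers}w_-\le2N_b(S)-\frac{N_u}{10}+\frac45\sum_{\rm same\ layer}v ,
\tag{A1}
$$

where the sums run over pairs in $S$.

Let $Y(r)=(1-r/2)_+^2(1+r/4)$. This is the fraction of volume shared by two unit balls in three dimensions whose centers are $r$ apart. We need three inequalities:

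$$
(r+\tfrac25)^3w_-(r)\le\tfrac45,\qquad 
w_-(r)\le1.9\,Y(r)\ \ (r\ge\tfrac25),\qquad 
1.9\,r^3Y(r)\le\tfrac45 .
\tag{A2}
$$

For the first, the logarithmic derivative of the left side is

$$
\frac3{r+2/5}-\frac{2r}{2-r^2}-\frac{5r}{1+r^2}.
$$

It decreases on $[0,1]$, is negative on $[1,\sqrt2)$, and lies in $(0,0.07)$ at $r=0.6$. The function itself is below $0.761$ at that point. Its maximum is therefore below $0.761\,e^{0.028}<0.8$.

For the second, at $r=2/5$ we have $w_-<1.27$ and $1.9Y>1.33$. The logarithmic derivative of $w_-/Y$ is

$$
\frac{4(1-r)}{(2-r)(2-r^2)}-\frac{5r}{1+r^2}-\frac1{4+r}.
$$

It is negative on $[2/5,\sqrt2)$, where the first fraction is at most 1 and the second exceeds 1.

For the third, $r^3Y$ is maximal at $r=\sqrt5-1$, where it is below $0.361$.

Now order the matched pairs arbitrarily. Each contributes at most 2 to the left side of (A1). Let $(p,p')$ be a matched pair, and let $q$ be a particle in the layer of $p$ that is unmatched or belongs to a later pair. Since $r_{qp}\le r_{qp'}+2/5$, the first inequality in (A2) gives

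$$
w_-(r_{qp'})\le\tfrac45v(r_{qp}).
$$

This accounts for all other attractive terms involving a matched particle. It uses each same-layer pair at most once, and uses no pair of two unmatched particles.

For the unmatched particles we average over balls, as in the decomposition of Fefferman and de la Llave [16]. Project both layers onto one plane. If a unit ball contains $i$ unmatched top particles and $j$ unmatched bottom particles, then $(i-j)(i-j-1)\ge0$, that is,

$$
ij\le j+\binom i2+\binom j2 .
$$

Integrating over the center of the ball gives $\sum_{\rm opp}Y\le N_u+\sum_{\rm same}Y$ for the unmatched particles. By maximality, their interlayer distances exceed $2/5$. The last two inequalities in (A2) therefore bound their attraction by $1.9N_u+\frac45\sum_{\rm same}v$. Adding the contributions proves (A1).

## Appendix B. Insertion and removal of particles

*Proof of Lemma 1.* Let $\Psi$ be a normalized ground state. Put $\rho=1/(16\sqrt n)$ and

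$$
\eta_z(Z)={\rm cl}\big(\rho^{-1}\min_p|z-z_p|-2\big).
$$

The disks of radius $3\rho$ about at most $4N$ particles cover less than half the box. For every $Z$, therefore,

$$
\int\eta_z^2\,dz\ge L^2/2,\qquad \int|\nabla_Z\eta_z|^2dz\le L^2/\rho^2 .
$$

Let $\psi_z$ be a normalized state of the new particle or pair, with all new particles within distance $\rho$ of $z$. For one particle its energy can be made at most $C\rho^{-2}$. For a pair with relative wave function $\tilde\phi$ it can be made at most $E_b+\gamma+C\rho^{-2}$. Self-images add $O(g/L^3)\le Cgn^{3/2}$.

Consider $\eta_z\Psi\otimes\psi_z$. Only the new particles lie within $\rho$ of $z$, so antisymmetrization produces terms with disjoint supports and does not change the energy quotient.

Since $w\le v$, the interaction between old and new particles, integrated over $z$, is at most

$$
CgN\int_{|z|\ge2\rho}|z|^{-3}dz\le CgN/\rho .
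$$

Apply (5) and average over $z$. For some $z$, the energy increase is at most the energy of $\psi_z$ plus $C(n+gn^{3/2})$. This proves the lemma.

For $\rho\ge D$ the construction maps functions supported in $G$ to functions supported in $G$. Identity (5) applies equally to the minimizer defining $E_G$, because multiplication by $\eta_z^2$ preserves its support. The lemma therefore holds for $E_G$ too. ∎

*Proof of Lemma 2.* For each pair $e$ of particles put $\theta_e=\frac\pi2{\rm cl}(3-r_e)$. At fixed $Z$, independently declare each particle a *seed* with probability $\sin^2\theta_p$, and each pair a *link* with probability $\sin^2\theta_e$. Let $S$ consist of the seeds and all particles connected to them by links.

An outcome $o$ records the seeds, the set $S=S_o$, and which pairs touching $S$ are links. Let $f_o$ be the corresponding product of sines and cosines, so that $f_o^2$ is the probability of $o$. Properties (i) and (ii) follow directly.

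Reveal the variables one at a time, first the seeds and then the pairs touching the set found so far. Each step splits an amplitude $f$ into $f\cos\theta$ and $f\sin\theta$, and

$$
|\nabla(f\cos\theta)|^2+|\nabla(f\sin\theta)|^2=|\nabla f|^2+f^2|\nabla\theta|^2 .
$$

Consequently

$$
\sum_o|\nabla f_o|^2=\sum_p|\nabla\theta_p|^2+\sum_of_o^2\sum_{e\ {\rm touching}\ S_o}|\nabla\theta_e|^2 .
\tag{B1}
$$

Fix $o$ and a configuration with $f_o\ne0$. Let $P$ be the sum of $r_e^{-3}$ over pairs that touch $S$ and either lie in one layer or have length at least 2. For $r\ge2$ one has $w\ge r^{-3}/5$. By (ii) and (A1), the potential energy of all pairs touching $S$ is at least

$$
g\big[-2N_b(S)+N_u/10+P/5\big].
\tag{B2}
$$

The gradients of the link angles are supported on $2\le r_e\le3$. Their contribution to the localization error is thus at most $CP\le gP/10$.

It remains to show that

$$
N_*(S)\le2(N_u+16D^3P).
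\tag{B3}
$$

Mark a particle of $S$ if it is an unmatched bottom particle, or if it belongs to a pair counted in $P$ of length at most $2D$. At most $N_u+16D^3P$ particles are marked.

Let $p\in S$ be neither marked nor lone. Every other particle within $2D$ of $p$ is in the opposite layer and closer than 2, and hence belongs to $S$. There is at least one such particle $p'$, because $p$ is either a top particle that is not lone or a matched bottom particle.

Suppose $p'$ were unmarked too. Then no third particle would lie within $2D$ of either, and the two would be matched to each other. Both would have $\beta\le2/5$, so neither could be a seed or be linked to a third particle. This contradicts $p\in S$.

So $p'$ is marked. Two different unmarked particles cannot share the same $p'$, since they would lie in one layer within distance 4 of each other. This proves (B3).

Now sum (5) over $o$, use (B1) and (B2), and drop the kinetic energy of $S$. By (B3), the contribution of $S$ is at least $-2gN_b(S)+2c_1gN_*(S)$, with $c_1=1/(640D^3)$. By (10) and $N_b(S)\le N_*(S)$, this is at least $E_bN_b(S)+c_1gN_*(S)$ for $g\ge g_0$. This proves (7). ∎
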